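\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\def\cl{\mathrm{cl}}
\def\dcl{\mathrm{dcl}}
\def\acl{\mathrm{acl}}
\def\cb{\mathrm{cb}}
\def\tp{\mathrm{tp}}
\def\stp{\mathrm{stp}}
\def\supp{\mathrm{supp}}
\def\wU{\mathrm{U}_\omega}
\def\wind{\ind^\omega}
\def\nwind{\nind^\omega}
\def\R{\mathcal R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
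\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{expl}[theorem]{Example}
\newtheorem*{quest}{Question}

\title{Regular types in flat and strongly$^2$ stable theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that in a flat stable theory every finitary stationary type is domination-equivalent to a finite product of regular types of single real elements. This answers a question of Palac\'in and Shelah. With imaginary factors, the decomposition is obtained for the larger class of strongly$^2$ stable theories, and for strong stable theories with trivial forking, whereas it fails in a dp-minimal module. Along the way, types of $\wU$-rank zero are shown to be totally trivial, and $k$-forking is characterised by means of canonical bases. Finally, a pure nilpotent group is exhibited which is flat but not superstable, answering the other question of Palac\'in and Shelah.
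\end{abstract}

\maketitle

\section{Introduction}

Much of the structure theory of superstable theories rests on a theorem of Shelah \cite[Chapter V]{SheClas}: every finitary stationary type is domination-equivalent to a finite product of regular types. Let us call such a product a {\em regular decomposition} of the type. Regular types are usually found by minimising a rank, and beyond superstability this method is no longer at hand. By a result of Hyttinen \cite{Hyt}, a type of finite weight still decomposes into types of weight one. Thus, for a stable theory which is {\em strong}, meaning that all its finitary types have finite weight, the issue is whether a type of weight one has to be non-orthogonal to a regular type.

Some sufficient conditions are known. Herwig, Loveys, Pillay, Tanovi\'c and Wagner \cite{HLPTW} obtained regular decompositions in stable theories without dense forking chains. Shelah studied several strengthenings of strong stability in \cite{She863}, among them strong$^2$ stability, and under another of them he proved the density of the so-called primely regular types. Later, Palac\'in and Shelah \cite{PS} introduced $\omega$-forking, its foundation rank $\wU$, and the class of flat theories. This class contains the superstable theories, but also theories with dense forking chains, such as that of nested equivalence relations indexed by $\mathbb Q$. They showed that a type of ordinal $\wU$-rank has finite weight, and that it is non-orthogonal to a regular type provided it is non-algebraic and foreign to the types of $\wU$-rank zero \cite[Theorem 3.20 and Corollary 3.10]{PS}. They asked whether in a flat theory foreignness can be dispensed with, and whether there is a flat non-superstable group. In this paper we answer both questions affirmatively, the first one well beyond flat theories.

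In Section 2 we study the support of a tuple in an independent sequence. We see that a bound on the size of the supports forces forking to be totally trivial (Theorem \ref{T:Trivial}), and deduce that $k$-forking is determined by the canonical base (Theorem \ref{T:Cb}). It follows that in a flat theory all supports are finite. The latter condition amounts to strong$^2$ stability, and it is strictly weaker than flatness.

The third section contains the main result, Theorem \ref{T:Main}: in any stable theory, a finitary type whose non-forking extensions have finite supports admits a regular decomposition. Its proof uses no rank. The theorem applies to every type of ordinal $\wU$-rank and to every type in a strongly$^2$ stable theory. For flat theories we obtain more, namely that the factors can be taken to be types of single real elements, exactly as in the superstable case (Corollary \ref{C:Real}). On the other hand, strong$^2$ stability cannot be replaced by strong stability, nor even by stability and dp-minimality (Example \ref{E:Module}), although strong stability is enough when forking is trivial (Theorem \ref{T:StrongTrivial}).

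The last section is devoted to groups. We extend the semi-regular decomposition of \cite[Theorem 4.5]{PS} to groups in strongly$^2$ stable theories, and we use Mekler's construction to produce a flat non-superstable group with no additional structure (Theorem \ref{T:Mekler}).

\section{A closer look at $\omega$-forking}

Throughout, $T$ is a complete stable theory and we work in its monster model, imaginaries included. Sets are small, and tuples may be infinite unless stated otherwise. We use freely the basic theory of forking, weight and domination, for which we refer to \cite{Pil}. We abbreviate $\cb(\stp(a/C))$ by $\cb(a/C)$; it is contained in $\acl(C)$, and also in the definable closure of any infinite Morley sequence in $\stp(a/C)$. References to \cite{PS} follow the arXiv numbering.

\subsection{Supports} Given a sequence $I=(b_i)_{i\in\Lambda}$ and $J\subseteq\Lambda$, we write $b_J$ for $(b_i)_{i\in J}$ and $b_{\ne i}$ for $b_{\Lambda\setminus\{i\}}$.

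\begin{defn}
Let $I=(b_i)_{i\in\Lambda}$ be independent over $B$. The {\em support} of a tuple $a$ in $I$ over $B$ is
$$
\supp(a)=\Big\{i\in\Lambda : b_i\nind_B a\,b_{\ne i}\Big\}.
$$
We denote by $\tau(a/A)\in\omega\cup\{\infty\}$ the supremum of the sizes of these supports, for all $B\supseteq A$ and all $B$-independent sequences $I$.
\end{defn}

By the first point of the next lemma, $\tau(a/A)<k$ means that $\tp(a/A)$ is hereditarily $k$-trivial in the sense of \cite{PS}. The last two points are essentially \cite[Lemmas 3.14 and 3.15]{PS}.

\begin{lemma}\label{L:Supp} With the notation above, the following holds:
\begin{enumerate}
\item We have $a\,b_J\ind_B b_{\Lambda\setminus J}$ if and only if $J\supseteq\supp(a)$.
\item If $a'\ind_{Ba}I$, for instance if $a'\subseteq\acl(Ba)$, then $\supp(a')\subseteq\supp(a)$.
\item $\tau(aa'/A)\le\tau(a/A)+\tau(a'/Aa)$.
\item If $A\subseteq C$, then $\tau(a/C)\le\tau(a/A)$, with equality when $a\ind_A C$.
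\end{enumerate}
\end{lemma}
\begin{proof}
Both conditions in (1) say that $ab_J$ together with the $b_i$ for $i\notin J$ is an independent family over $B$, and (2) follows from (1) by transitivity. For (3), put $J=\supp(a)$. Then $b_{\Lambda\setminus J}$ is independent over $Bab_J$, and if $J'$ is the support of $a'$ in it over $Bab_J$, then $\supp(aa')\subseteq J\cup J'$. The inequality in (4) is clear. If $a\ind_AC$, then given $B$ and $I$ we may move them over $Aa$ so that $C\ind_A aBI$, and then $a$ has the same support over $BC$ as over $B$.
\end{proof}

Let $\cl(A)$ be the collection of all elements $e$ with $\tau(e/A)<\infty$. It is $A$-invariant, algebraically closed and increasing with $A$, and $\tau(e/A)$ is finite for every finite tuple $e$ from $\cl(A)$.

\subsection{Total triviality} The conclusion of the next result is a local form of Goode's total triviality \cite{Goode}. For theories in which all real singletons satisfy $\tau\le1$, it corresponds to the indiscernible triviality established by Braunfeld and Laskowski \cite[Section 3]{BL}.

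\begin{theorem}\label{T:Trivial}
Suppose that $\tau(a/B)<\infty$. If $b\ind_B a$ and $b\ind_B c$, then $b\ind_B ac$.
\end{theorem}
\begin{proof}
Add $B$ to the language. Say that a natural number $m$ is {\em attained} if there are a tuple $c$ and an independent sequence $\bar b=(b_i)_{i<m}$ such that
$$
\bar b\ind a,\qquad \bar b\ind c\qquad\mbox{and}\qquad b_i\nind a\,c\,b_{\ne i}\ \mbox{ for all } i<m.
$$
In this case $\bar b$ is independent over $c$ and $a$ has full support in it over $c$, so $m\le\tau(a/\emptyset)$. If the statement fails, then $1$ is attained. Let $m\ge1$ be the largest attained number, witnessed by $c$ and $\bar b$.

Take a Morley sequence $(a^j\bar b^j)_{j<\omega}$ in $\stp(a\bar b/c)$. Since $\bar b\ind c$, the family $I=(b^j_i)_{(j,i)\in\omega\times m}$ is independent, and $(\bar b^j)_{j\ge n}$ is independent from $c\,(a^j\bar b^j)_{j<n}$ for each $n$. Hence the support of $a^{<n}$ in $I$ is contained in $n\times m$. As the Morley sequence is an indiscernible set, for $n\ge1$ this support has the form $n\times s_n$ with $s_n\subseteq m$. Moreover, $a\ind\bar b$ yields that $a^j\ind I$ for every $j$, so $s_1=\emptyset$.

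On the other hand, $s_n=m$ for large $n$. Indeed, if $e=\cb(a\bar b/c)$ then $b^0_i\nind a^0\,e\,b^0_{\ne i}$ for each $i<m$, and $e$ is definable over $(a^j\bar b^j)_{j\ge1}$. By finite character, the pair $(0,i)$ belongs to the support of $a^{<n}$ for all large $n$.

So there is some $n\ge1$ with $s_n\ne m$ and $s_{n+1}=m$. Set
$$
J=n\times s_n,\qquad K=((n+1)\times m)\setminus J\qquad\mbox{and}\qquad c'=a^{<n}b_J .
$$
We have $b_K\ind a^n$, and $b_K\ind c'$ by Lemma \ref{L:Supp}(1). The support of $a^{\le n}$ is $J\cup K$, and the rest of $I$ is independent from $a^{\le n}b_{J\cup K}$. Therefore each member of $b_K$ forks with the tuple formed by $a^nc'$ and the other members of $b_K$. Since $a^n\equiv a$, the number $|K|=m+n(m-|s_n|)>m$ is attained, a contradiction.
\end{proof}

By finite character and induction we obtain:

\begin{cor}\label{C:Trivial}
Let $E\subseteq\cl(B)$. If $b$ is independent over $B$ from $c$ and from each element of $E$, then $b\ind_B Ec$. In particular, the support of $E$ in a $B$-independent sequence is $\{i: b_i\nind_B E\}$.
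\end{cor}

\subsection{Canonical bases} We recall the definitions from \cite{PS}. Let $k\ge1$. A formula {\em skew $k$-divides} over $A$ if, for some $\varphi$ and some $A$-indiscernible sequence $(b_n)_{n<\omega}$, it implies $\varphi(x;b_0,b_2,\ldots,b_{2k-2})$ as well as $\neg\varphi(x;b_{i_0},\ldots,b_{i_{k-1}})$ for all other choices of $i_0<\dots<i_{k-1}<2k$. A type {\em $k$-forks} over $A$ if it implies a finite disjunction of such formulas or, equivalently, if each of its global extensions contains one. It {\em $\omega$-forks} over $A$ if it $k$-forks over $A$ for all $k$, and $a\wind_AC$ means that $\tp(a/AC)$ does not $\omega$-fork over $A$.

The following is a variant of \cite[Proposition 2.8]{PS}, of which we give a direct proof.

\begin{lemma}\label{L:Skew}
A global type $q$ does not $k$-fork over $A$ if and only if, for all $B\supseteq A$ and all $B$-independent $I$, the support of a realization of $q|BI$ has size less than $k$.
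\end{lemma}
\begin{proof}
Suppose that $\varphi$ and $I=(b_n)_{n<\omega}$ witness that a formula of $q$ skew $k$-divides over $A$. Prolong $I$ to length $\omega+\omega$ and let $B$ consist of $A$ and the new terms, so that $I$ is a Morley sequence in a stationary type over $B$. Let $a\models q|BI$. For each $l<k$, the tuples $b_{2l}$ and $b_{2l+1}$ have different types over $a$ and the rest of $I$, whence $2l$ or $2l+1$ belongs to the support of $a$.

Conversely, suppose that some support has at least $k$ elements. Enlarging $B$, we may assume that $B=\acl(B)$, that $I=\bar c=(c_l)_{l<k}$, and that the support is full. Set $p_l=\tp(c_l/B)$. Choose $c_{n,l}\models p_l$ for $n<\omega$ and $l<k$ such that $c_{2l,l}=c_l$, the remaining entries being independent over $B$ from each other and from $\bar c\,\cb(q)$. If $a$ realizes $q$ over all these parameters, then the remaining entries are independent from $a\bar c$ over $B$. For each $l$ there is a formula $\theta_l(x,\bar y)$ over $B$ which holds of $a\bar c$ but fails when $c_l$ is replaced by a realization of $p_l|Bac_{\ne l}$. Let $\varphi$ be the conjunction of the formulas $\theta_l\wedge\neg d_{p_l}y_l\,\theta_l$. Then $\varphi(a;c_{i_0,0},\ldots,c_{i_{k-1},k-1})$ holds exactly when $i_l=2l$ for all $l$. Thus the Morley sequence $((c_{n,l})_{l<k})_{n<\omega}$, with the parameters of $\varphi$ appended to each term, witnesses that $q$ $k$-forks over $A$.
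\end{proof}

\begin{lemma}\label{L:Cb}
Suppose that $B\subseteq C$ and $a\ind_{BF}C$ for some $F\subseteq\cl(B)$. Then $E=\cb(a/C)$ is contained in $\cl(B)$. Moreover, if $b$ is a tuple from $C$ such that $b\ind_BF$ or $b\ind_Ba$, then $b\ind_BE$.
\end{lemma}
\begin{proof}
Let $(a_jF_j)_{j<\omega}$ be a Morley sequence in $\stp(aF/C)$ and let $\bar F=\bigcup_jF_j$. Since $a_j\ind_{BF_j}C\,(a_lF_l)_{l\ne j}$ for every $j$, we get $(a_j)_{j<\omega}\ind_{B\bar F}C$. Hence $E\subseteq\acl(B\bar F)\subseteq\cl(B)$. If $b\ind_BF$, then $b\ind_BF_j$ for all $j$, so $b\ind_B\bar F$ by Corollary \ref{C:Trivial} and therefore $b\ind_BE$.

Now consider $F'=\cb(E/Ba)$. It is definable over $B$-conjugates of $E$, so $F'\subseteq\cl(B)\cap\acl(Ba)$. From $a\ind_{BF'}E$ and $aF'\ind_{BE}C$ we obtain $a\ind_{BF'}C$. If $b\ind_Ba$, then $b\ind_BF'$ and the previous paragraph applies to $F'$.
\end{proof}

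We can now sharpen \cite[Proposition 2.19]{PS} to an equivalence which keeps track of $k$ and needs no assumption on the rank.

\begin{theorem}\label{T:Cb}
For $A\subseteq C$, the following are equivalent:
\begin{enumerate}
\item The type $\tp(a/C)$ does not $k$-fork over $A$.
\item $\tau(\cb(a/C)/A)<k$.
\item There is a tuple $F$ with $\tau(F/A)<k$ and $a\ind_{AF}C$.
\end{enumerate}
\end{theorem}
\begin{proof}
In what follows, $B\supseteq A$ and $I=(b_i)_{i\in\Lambda}$ is independent over $B$.

$(2)\Rightarrow(1)$. Let $E=\cb(a/C)$ and let $q$ be the global non-forking extension of $\stp(a/C)$. By Lemma \ref{L:Supp}(2), the support of a realization of $q|BIE$ is contained in that of $E$. So Lemma \ref{L:Skew} applies.

$(3)\Rightarrow(2)$. Again let $E=\cb(a/C)$. Moving $aF$ over $\acl(C)$, we may assume that $aF\ind_CBI$. Then $E=\cb(a/CBI)$ and $a\ind_{BF}CBI$, so $\supp(E)\subseteq\supp(F)$ by Lemma \ref{L:Cb} and Corollary \ref{C:Trivial}.

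$(1)\Rightarrow(3)$. Let $q$ be a global extension of $\tp(a/C)$ which does not $k$-fork over $A$, and set $F=\cb(q)$. Conjugating $q$ over $C$ we may assume that $a\models q|CF$, so it only remains to bound $\tau(F/A)$. Let $(a_j)_{j<\omega}$ be a Morley sequence in $q$ over $BIF$. Applying Lemma \ref{L:Skew} repeatedly, as in the proof of Lemma \ref{L:Supp}(3), we see that the support of $a_{<m}$ has size at most $m(k-1)$. Each element of $F$ lies in $\dcl(a_{<m})$ for some $m$ which does not depend on $B$ and $I$. Hence $F\subseteq\cl(A)$. Now Lemma \ref{L:Cb}, applied to $\tp(a_0/BIF)$, shows that $b_i\ind_Ba_0$ implies $b_i\ind_BF$. By Corollary \ref{C:Trivial} we get $\supp(F)\subseteq\supp(a_0)$, and the latter has size less than $k$.
\end{proof}

Since condition (3) is symmetric, so is $k$-forking for each fixed $k$. Furthermore, a type $\tp(a/A)$ has no $\omega$-forking extension, that is, it has $\wU$-rank zero, if and only if $\tau(a/A)<\infty$. Thus Theorem \ref{T:Trivial} says that types of $\wU$-rank zero are totally trivial.

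\begin{remark}
Finite character holds for each $k$-forking, but as stated in \cite[Theorem 2.12(2)]{PS} it can fail for $\omega$-forking. Consider countably many independent equivalence relations with infinitely many classes, and let $e_0,e_1,\ldots$ be the classes of an element $a$. Then $\tau(e_{<n}/\emptyset)=n$, so by Theorem \ref{T:Cb} we have $a\wind e_{<n}$ for all $n$ and yet $a\nwind(e_n)_{n<\omega}$. For this reason we use neither finite character nor the Lascar inequalities for $\wU$.
\end{remark}

\subsection{Flatness and strong$^2$ stability} The theory is {\em flat} if for every finite tuple $a$ and every set $A$ we have $a\wind_{A_0}A$ for some finite $A_0\subseteq A$. We shall work with two local conditions.

\begin{defn} Let $p=\tp(a/A)$ be a finitary type.
\begin{enumerate}
\item The type $p$ is {\em flat} if there is no chain $A\subseteq A_0\subseteq A_1\subseteq\cdots$ with $a\nwind_{A_n}A_{n+1}$ for all $n$.
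\item If $p$ is stationary, it is {\em $\omega$-trivial} if for every $B\supseteq A$, any realization of $p|B$ has finite support in any $B$-independent sequence of finite tuples.
\end{enumerate}
\end{defn}

Clearly, types of ordinal $\wU$-rank are flat, and so are all finitary types in a flat theory. Note that $\omega$-triviality is weaker than the hereditary $\omega$-triviality of \cite{PS}, which requires finite supports for forking extensions as well.

\begin{prop}\label{P:Flat}
If $\tp(a/A)$ is flat, then $a$ has finite support in every independent sequence over every $B\supseteq A$. In particular, flat stationary types are $\omega$-trivial.
\end{prop}
\begin{proof}
Let $(b_i)_{i\in\Lambda}$ be independent over $B$. By flatness there is a finite $J\subseteq\Lambda$ such that $a\wind_{Bb_J}b_K$ for all finite $K\subseteq\Lambda$. Transferring $b_J$ from the sequence to the base only removes $J$ from the support, so we may assume that $J=\emptyset$.

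We claim that $b_i\nind_Ba$ for every $i\in\supp(a)$. Suppose that $b_i\ind_Ba$, and let $K$ be a finite set containing $i$. By Theorem \ref{T:Cb} we have $E=\cb(a/Bb_K)\subseteq\cl(B)$, and so $b_i\ind_BE$ by Lemma \ref{L:Cb}. Hence $i$ is not in the support of $E$ in $b_K$ by Corollary \ref{C:Trivial}, nor in that of $a$ by Lemma \ref{L:Supp}(2). As $K$ was arbitrary, $i\notin\supp(a)$.

If $\supp(a)$ is infinite, choose disjoint infinite subsets $\Lambda_0,\Lambda_1,\ldots$ of it and set $A_n=Bb_{\Lambda_0}\ldots b_{\Lambda_{n-1}}$. By the claim, $a$ has full support in $b_{\Lambda_n}$ over $A_n$. Thus $a\nwind_{A_n}A_{n+1}$ for all $n$ by Lemma \ref{L:Skew}, a contradiction.
\end{proof}

\begin{remark}
For our results on flat theories it suffices to assume flatness for real tuples and real sets. Indeed, by Theorem \ref{T:Cb} and Lemma \ref{L:Supp}(4), an $\omega$-forking chain $(A_n)_{n<\omega}$ for $a$ can be replaced by a chain of real sets $S_n$ with $A_n\subseteq\dcl(S_n)$ and $S_n\ind_{A_n}a\bigcup_mA_m$. So real types are flat, and imaginaries inherit finite supports by Lemma \ref{L:Supp}(2).
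\end{remark}

Following Shelah \cite{She863}, see also \cite[Section 2]{KS}, the stable theory $T$ is {\em strongly$^2$ stable} if there do not exist a finite tuple $a$ and mutually indiscernible sequences $(d_{n,j})_{j<\omega}$ of finite tuples, for $n<\omega$, such that for each $n$ the tuples $d_{n,0}$ and $d_{n,1}$ have different types over $a\cup\{d_{m,j}:m<n,\ j<\omega\}$. The translation into forking is routine.

\begin{prop}\label{P:Strong2}
The theory $T$ is strongly$^2$ stable if and only if all finitary stationary types are $\omega$-trivial. In particular, flat theories are strongly$^2$ stable.
\end{prop}
\begin{proof}
Given $a$ and an array as in the definition, prolong its rows to length $\omega+\omega$ and let $B$ be the algebraic closure of the new entries. Then $(d_{n,j})_{n,j<\omega}$ is independent over $B$ and $d_{n,0}\equiv_Bd_{n,1}$. So the support of $a$ meets every row.

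Conversely, suppose that a finite tuple $a$ has infinite support in a $B$-independent sequence of finite tuples. By Lemma \ref{L:Supp}(1), we can choose disjoint finite blocks $d_n$ of the sequence with $d_n\nind_Ba\,d_{<n}$ for all $n$. We may assume that $B$ is a model and that all tuples are real, by choosing the model and real representatives independently. Set $d_{n,0}=d_n$, and for $j\ge1$ let $d_{n,j}$ realize $\tp(d_n/B)$ independently from everything else. Some formula over $Bad_{<n}$ distinguishes $d_{n,0}$ from $d_{n,1}$. Appending its parameters from $B$ to the entries of the $n$-th row, we get a forbidden array.
\end{proof}

\begin{expl}
There are strongly$^2$ stable theories which are not flat. Let $W$ be an infinite $\mathbb F_2$-vector space. On $W^\omega$, let $E_n$ denote agreement on the first $n$ coordinates, and add the relations which make the $E_{n+1}$-classes inside each $E_n$-class into an affine copy of $W$. The theory is stable, and the inside of a class is independent from its outside over that class. For any element $a$ we have $\tau(a_{E_{n+1}}/a_{E_n})=\infty$, since a point of an affine space is a sum of any odd number of independent points. So the theory is not flat by Theorem \ref{T:Cb}.

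To see that supports are finite, it suffices to consider a real singleton $a$ and a sequence of real tuples $b_i$ independent over a model $B$. If $B$ meets all the classes of $a$, then $\mathrm U(a/B)\le1$. Otherwise, the largest class $c$ of $a$ which misses $B$ has $\mathrm U$-rank one over $B$, and hence a finite support $J$. Only the $b_i$ with $i\in J$ can meet $c$, so the support of $a$ is $J$ as well.
\end{expl}

\section{Finding enough regular types}

\subsection{Types of weight one} Regular types are understood to be finitary, stationary and non-algebraic; they have weight one. If $\tp(b/B)$ has weight one and $b$ forks over $B$ with both $c$ and $d$, then $c\nind_Bd$. Consequently, two types which are non-orthogonal to the same type of weight one are non-orthogonal, and non-orthogonal types of weight one are domination-equivalent. The next result is due to Hyttinen \cite{Hyt}; see also \cite[Section 2]{OU}.

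\begin{fact}\label{F:Hyt}
Let $p\in S(A)$ be a finitary stationary type. Suppose that for no $B\supseteq A$ does a realization of $p|B$ fork over $B$ with each member of an infinite $B$-independent sequence. Then $p$ is domination-equivalent to a finite product of types of weight one.
\end{fact}

We also need the usual way of arranging domination.

\begin{lemma}\label{L:Dom}
Suppose that $A\subseteq C$ and $b\ind_AC$. For any tuple $a$ there is some $D\supseteq C$ such that $b\ind_AD$ and $b$ dominates $a$ over $D$.
\end{lemma}
\begin{proof}
Start with $D=C$. As long as there is some $d$ with $d\ind_Db$ and $d\nind_Da$, add it to $D$, taking unions at limit stages. This preserves $b\ind_AD$, and the process stops by local character.
\end{proof}

The following lemma is the key step. It transfers the failure of regularity to any tuple which forks with the given type of weight one.

\begin{lemma}\label{L:Step}
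Let $A=\acl(A)$, and let $r\in S(A)$ be a type of weight one which is orthogonal to every regular type. Let $\R$ be the family of types over $A$ of weight one which are non-orthogonal to $r$. Suppose that $\tp(b/A)\in\R$ and $u\nind_Ab$, and let $w$ be any tuple. Then there are a set $D\supseteq A$ and an element $b'$ with $\tp(b'/A)\in\R$ such that:
\begin{enumerate}
\item $b'\ind_AD$ and $Db'\ind_{Ab}uw$,
\item $u\nind_AD$ and $u\ind_Ab'$, and
\item $u\nind_Db'$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $u\nind_Ab$, there is an element $e\in\cb(u/Ab)\setminus A$. Since $e\in\acl(Ab)$, its type over $A$ belongs to $\R$, and therefore it is not regular. So some forking extension of $\tp(e/A)$ is non-orthogonal to $\tp(e/A)$. That is, there are $D\supseteq A$ and $b'\models\tp(e/A)$ such that
$$
b'\ind_AD,\qquad e\nind_AD\qquad\mbox{and}\qquad b'\nind_A eD.
$$
By Lemma \ref{L:Dom} we may enlarge $D$, keeping these three conditions, so that $b'$ dominates $b$ over $D$. Note that $e\notin\acl(D)$ by the first and the third. Moving $Db'$ over $\acl(Ab)$, we may also assume that $Db'\ind_{Ab}uw$. This gives (1).

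Over $A$, the tuple $b$ has weight one and forks with both $u$ and $D$, so $u\nind_AD$. For the same reason $b'\ind_AD$ implies $b'\ind_Ab$, whence $b'\ind_Au$ by (1). This gives (2).

Finally, suppose that $u\ind_Db'$. Then $u\ind_Db$ by domination. Since $u\ind_{Ab}D$, we get
$$
e\in\cb(u/Ab)=\cb(u/Db)\subseteq\acl(D),
$$
a contradiction.
\end{proof}

\begin{prop}\label{P:Ladder}
If a stationary type $r$ of weight one is non-orthogonal to an $\omega$-trivial type, then it is non-orthogonal to a regular type.
\end{prop}
\begin{proof}
Suppose not, and let $p$ be the $\omega$-trivial type. Choose an algebraically closed set $A$ containing the domains of $p$ and $r$, together with $a\models p|A$ and $b_0\models r|A$ such that $a\nind_Ab_0$. Add $A$ to the language and define $\R$ as above. We construct finite tuples $d_n$ and realizations $b_n$ of types in $\R$ such that:
\begin{itemize}
\item[$\bullet_1$] the sequence $d_0,\ldots,d_{n-1},b_n$ is independent,
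\item[$\bullet_2$] $b_n\nind a\,d_{<n}$, and
\item[$\bullet_3$] $d_n\nind a\,d_{<n}$.
\end{itemize}
Given $d_{<n}$ and $b_n$ satisfying $\bullet_1$ and $\bullet_2$, apply Lemma \ref{L:Step} to $b_n$ and $u=a\,d_{<n}$, obtaining $D$ and $b'$. From $d_{<n}\ind b_n$ and $d_{<n}\ind_{b_n}Db'$ we get $d_{<n}\ind Db'$, so the sequence $d_0,\ldots,d_{n-1},D,b'$ is independent. Moreover $D\nind u$ and $b'\nind uD$. By finite character there is a finite tuple $d_n$ in $D$ with $d_n\nind u$ and $b'\nind u\,d_n$, and we set $b_{n+1}=b'$.

In the end, the sequence $(d_n)_{n<\omega}$ is independent and $a$ has full support in it by $\bullet_3$. This contradicts the $\omega$-triviality of $p$.
\end{proof}

\begin{theorem}\label{T:Main}
In a stable theory, every $\omega$-trivial type is domination-equivalent to a finite product of regular types.
\end{theorem}
\begin{proof}
An $\omega$-trivial type $p$ satisfies the hypothesis of Fact \ref{F:Hyt}, so it is domination-equivalent to a product $r_1\otimes\dots\otimes r_n$ of types of weight one. Each $r_i$ is non-orthogonal to $p$. By Proposition \ref{P:Ladder} it is non-orthogonal, and hence domination-equivalent, to a regular type $q_i$. Thus $p$ is domination-equivalent to $q_1\otimes\dots\otimes q_n$.
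\end{proof}

Combining this with Propositions \ref{P:Flat} and \ref{P:Strong2}, we get a positive answer to both parts of \cite[Question 1]{PS}.

\begin{cor}\label{C:Main}
A finitary stationary type has a regular decomposition if it has ordinal $\wU$-rank, if it is hereditarily $\omega$-trivial, or if the theory is flat or merely strongly$^2$ stable. In each case it is algebraic or non-orthogonal to a regular type.
\end{cor}

\subsection{Regular extensions} The regular types found above are types of elements of canonical bases, so in general they are imaginary. For flat types, total triviality allows us to find them in the original sort.

\begin{theorem}\label{T:Ext}
Let $p$ be a flat stationary type which is non-orthogonal to a regular type $r$. Then some extension of $p$ is regular and non-orthogonal to $r$.
\end{theorem}
\begin{proof}
By flatness, $p$ has a stationary extension $q_0$ which is non-orthogonal to $r$, but all of whose stationary $\omega$-forking extensions are orthogonal to $r$. By Lemma \ref{L:Dom} there are an algebraically closed set $B$, an extension $q=\tp(a/B)$ of $q_0$ and some $b\models r|B$ such that $a\nind_Bb$ and $b$ dominates $a$ over $B$. So $q$ has weight one and is non-orthogonal to $r$. We claim that it is regular.

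Otherwise there are $D=\acl(D)\supseteq B$ and $a'\models q|D$ with $a\nind_BD$ and $a\nind_Da'$. Then $\tp(a/D)$ is non-orthogonal to $q$, and hence to $r$. By the choice of $q_0$ and Theorem \ref{T:Cb}, we have $E=\cb(a/D)\subseteq\cl(B)$. Since $a\nind_BE$, there is an element of $\cb(E/Ba)$ outside $B$, and it belongs to $\cl(B)\cap\acl(Ba)$. As $a'\equiv_Ba$, there is also some
$$
f\in(\cl(B)\cap\acl(Ba'))\setminus B.
$$
Note that $f\ind_BD$. Over $D$, the tuple $a'$ has weight one and forks with both $a$ and $f$, so $f\nind_Da$.

On the other hand, $a$ has weight one over $B$ and forks with $D$, so $f\ind_Ba$. Since also $f\ind_BE$, Corollary \ref{C:Trivial} yields $f\ind_BaE$. Next, $D$ is independent over $BE$ from $f$ and from $a$, so Theorem \ref{T:Trivial} applied to $f$ gives $D\ind_{BE}fa$. Together these imply $f\ind_Da$, a contradiction.
\end{proof}

\begin{cor}\label{C:Real}
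In a flat theory, every finitary stationary type is domination-equivalent to a finite product of regular types of single real elements.
\end{cor}
\begin{proof}
By Corollary \ref{C:Main} it is enough to consider a regular type $r=\tp(b/B)$. Take real elements $a_1,\ldots,a_n$ over which $b$ is definable, and let $i$ be least with $b\nind_Ba_1\ldots a_i$. Then $\stp(a_i/Ba_{<i})$ is non-orthogonal to $r$, and Theorem \ref{T:Ext} applies.
\end{proof}

\subsection{Strong theories} In view of Fact \ref{F:Hyt}, one might hope that Corollary \ref{C:Main} holds for all strong theories. This is not the case, as can be seen in a module of a familiar kind; we refer to \cite{Prest} for the model theory of modules.

\begin{expl}\label{E:Module}
Let $R$ be a valuation domain with value group $\mathbb Q$, and for each rational $s\ge0$ fix an element $t_s$ of value $s$. Consider the $R$-module $V=R/t_1R$ and its subgroups $V_s=t_sV$ for $s\le1$. They form a descending chain in which all indices are infinite. Since matrices over $R$ can be diagonalised, they are the only pp-definable subgroups of $V$. Hence definable subsets of the home sort are Boolean combinations of cosets of the $V_s$, any two of which are nested or disjoint. So the theory is stable and dp-minimal, and in particular strong. Let $p$ be the generic type, which avoids all cosets of the $V_s$ with $s>0$. We show that $p$ is orthogonal to every regular type, real or imaginary.

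Suppose that $a\models p|M$ forks over a model $M$ with a realization $c$ of a regular type over $M$. Then $a+V_s\in\acl(Mc)$ for some $s>0$, since otherwise a non-forking extension of $\tp(a/Mc)$ to a model would be generic. Thus the type $p_s$ of $a+V_s$ over $M$ is regular too. Now let $u$ and $b$ be independent realizations of $p|M$, and set $a'=u+t_{s/2}b$. Then $a'+V_s$ realizes a forking extension of $p_s$ to $Mu$, and $b+V_s$ realizes the non-forking one. But the non-algebraic element $b+V_{s/2}$ is definable over $Mu$ from each of them, contradicting the regularity of $p_s$.
\end{expl}

Recall that $T$ is {\em trivial} if, over any set, three pairwise independent tuples are independent. Lemma \ref{L:Step} also shows that no counterexample can be trivial.

\begin{theorem}\label{T:StrongTrivial}
In a trivial strong stable theory, every finitary stationary type has a regular decomposition.
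\end{theorem}
\begin{proof}
Otherwise, by Fact \ref{F:Hyt} and after naming parameters, there are a family $\R$ as in Lemma \ref{L:Step}, a finite tuple $a$ and some $b_0$ with $\tp(b_0)\in\R$ and $a\nind b_0$. We construct sets $\emptyset=C_0\subseteq C_1\subseteq\cdots$, elements $c_n$ and realizations $b_n$ of types in $\R$ such that the sequence $C_n,c_0,\ldots,c_{n-1},b_n$ is independent and each of $c_0,\ldots,c_{n-1},b_n$ forks with $aC_n$. Then $a$ has infinite weight over $\bigcup_nC_n$, a contradiction.

At stage $n$, apply Lemma \ref{L:Step} to $b_n$, $u=aC_n$ and $w=c_{<n}$, obtaining $D$ and $b'$. Then $C_nc_{<n}\ind Db'$. Let $(u_jb'_j)_{j<\omega}$ be a Morley sequence in $\stp(ub'/D)$ starting with $ub'$, whose later terms are independent from $ub'c_{<n}$ over $D$. Thus
$$
C_nc_{<n}\ind D\,b'_0\,(u_jb'_j)_{j\ge1}.
$$
We claim that $b'\nind(u_j)_{j<\omega}$. If not, then $b'\ind uE$ for $E=\cb(u/D)$. So $u$, $D$ and $b'$ are pairwise independent over $E$, and triviality contradicts $u\nind_Db'$.

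Let $l$ be least such that $b'_0\nind u_0\ldots u_l$, and set $U=u_1\ldots u_l$. Note that $l\ge1$ since $b'\ind u$. By indiscernibility we have $b'_1\nind uU$ and $b'_1\ind U$, and moreover $b'_0\ind DUb'_1$. Hence $U,b'_1,b'_0$ is an independent sequence, and we can take $C_{n+1}=C_nU$, $c_n=b'_1$ and $b_{n+1}=b'_0$.
\end{proof}

\section{Groups}

\subsection{Semi-regular series} We refer to \cite[Chapter 7]{Pil} for internality, foreignness and semi-regularity. Recall from \cite[Lemma 7.1.18]{Pil} that, for a regular type $p$, a $p$-internal type $\stp(a/A)$ is $p$-semi-regular if and only if no element of $\dcl(Aa)\setminus\acl(A)$ has a type over $A$ which is hereditarily orthogonal to $p$. By a quotient of a type-definable group we mean a quotient by a relatively definable normal subgroup. The following is due to Hrushovski; see \cite[Lemma 7.4.7]{Pil} and \cite[Fact 4.1]{PS}.

\begin{fact}\label{F:Group} Let $G$ be a type-definable group with a generic type $q$.
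\begin{enumerate}
\item If $q$ is not foreign to an invariant family $\mathbb P$ of types, then $G$ has an infinite $\mathbb P$-internal quotient.
\item If $q$ is non-orthogonal to a regular type $p$, then $G$ has a $p$-internal quotient whose generic types are non-orthogonal to $p$.
\end{enumerate}
\end{fact}

The next theorem covers the groups of ordinal $\wU$-rank treated in \cite[Theorem 4.5]{PS}, and also all type-definable groups in strongly$^2$ stable theories. Weight takes over the role of the rank.

\begin{theorem}\label{T:Group}
Let $G$ be a type-definable group whose generic types are $\omega$-trivial. Then there is a series of relatively definable subgroups $G=G_0\unrhd\dots\unrhd G_m$, with $G_m$ finite, such that each $G_i/G_{i+1}$ is $p_i$-internal and $p_i$-semi-regular for some regular type $p_i$.
\end{theorem}
\begin{proof}
First, every stationary type in $G$ is $\omega$-trivial. Indeed, suppose that $a\in G$ has infinite support in $I$ over $B$, and take $g$ generic over $BIa$. Then $ga$ is generic over $B$ and has infinite support in the sequence formed by $g$ and $I$. So the hypothesis passes to subgroups and quotients.

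Next, as in \cite[Section 2]{KS}, there is no infinite chain $G_0>G_1>\cdots$ of relatively definable subgroups with infinite indices. Otherwise, take independent generics $g_n$ of $G_n$ and, by compactness, an element $a$ lying in all the cosets $g_0\cdots g_nG_{n+1}$. The coset $g_nG_{n+1}$ is definable over $a\,g_{<n}$, so $a$ has infinite support in $(g_n)_{n<\omega}$.

It is therefore enough to find an infinite quotient of the required kind when $G$ is infinite. Choose an infinite quotient whose generics have least weight. By Theorem \ref{T:Main} they are non-orthogonal to a regular type $p$, so by Fact \ref{F:Group}(2) there is a further quotient $H$, again of least weight, which is $p$-internal and whose generics are non-orthogonal to $p$. If $H$ is not $p$-semi-regular, then its generics are not foreign to the family of types hereditarily orthogonal to $p$. By Fact \ref{F:Group}(1), it has an infinite quotient $H'$ whose generics are orthogonal to $p$.

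Work over a sufficiently saturated model, and let $h$ be generic in $H$ with image $h'$ in $H'$. Then $h'$ is domination-equivalent to an independent tuple $c_1,\ldots,c_n$ of realizations of regular types, where $n=w(h')$. Some realization $b$ of $p$ forks with $h$. It is independent from $h'$ and hence from $c_1\ldots c_n$. Thus $w(h)>w(h')$, contradicting the choice of $H$.
\end{proof}

\subsection{A flat non-superstable group} A module satisfying the chain condition above is superstable \cite[Chapter 3]{Prest}, so a flat non-superstable pure group cannot be abelian. We shall find one of nilpotency class two.

A graph is {\em nice} if it has at least two vertices and no triangles or squares, and for any distinct vertices $v$ and $w$ some third vertex is adjacent to $v$ but not to $w$. Fix an odd prime $\ell$, and let $\mathcal N$ be the variety of groups of exponent $\ell$ and class at most two. Mekler's group $G(\Gamma)$ is generated in $\mathcal N$ by the vertices of $\Gamma$, subject to the commutation of adjacent vertices. The following comes from \cite{Mek} and \cite[Section A.3]{Hod}; for this formulation see \cite[Section 2]{CH}.

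\begin{fact}\label{F:Mekler}
Let $\Gamma$ be an infinite nice stable graph. Then the pure group $G(\Gamma)$ is stable. The monster model $G$ of its theory interprets without parameters a saturated model $\Gamma^*$ of the theory of $\Gamma$. Each vertex of $\Gamma^*$ is a union of $\ell-1$ cosets of $Z(G)$, all of whose elements have the same centraliser. Moreover, there are a subset $Y=Y_0\sqcup Y_1\sqcup Y_2\sqcup Y_3$ of $G$, where $Y_0$ consists of one element from each vertex, and a map $h:Y_1\to Y_0$ such that:
\begin{enumerate}
\item The group $G$ is presented in $\mathcal N$ by the generators $Y$ and the following relations: elements of $Y_0$ from adjacent vertices commute, each $y\in Y_1$ commutes with $h(y)$, and $Y_3$ is central.
\item A bijection between finite subsets of $Y$ closed under $h$ is elementary, provided it preserves each $Y_i$, commutes with $h$ and induces a partial elementary map of the graph $\Gamma^*$.
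\end{enumerate}
\end{fact}

For a tuple $s$ from $Y$, let $[s]$ denote the tuple of vertices of the entries of $s$ in $Y_0$.

\begin{lemma}\label{L:Generic}
If $S\subseteq Y$ is small and $s\subseteq Y$ is finite and closed under $h$, then $s\setminus S\ind_{[s]}S$.
\end{lemma}
\begin{proof}
It suffices to show that each $y\in s\setminus S$ is independent from $S'=S\cup(s\setminus\{y\})$ over $[s]$. Let $K$ be $Z(G)$ if $y\in Y_0\cup Y_3$, the centraliser of $h(y)$ if $y\in Y_1$, and $G$ if $y\in Y_2$. Then $K$ is definable over $[s]$, and the canonical parameter $c$ of the coset $yK$ is algebraic over $[s]$. Let $K_0$ be the intersection of $K$ with the kernel of the homomorphism $G\to\mathbb Z/\ell\mathbb Z$ sending $y$ to $1$ and the other generators to $0$.

For $g\in K_0$, sending $y$ to $yg$ and fixing the other generators respects the relations, and so defines an endomorphism $\sigma$ of $G$. Let $H$ be generated by a finite subset of $Y$, with $y,g\in H$. Then $H$ is a finite $\ell$-group and $\sigma(H)[H,H]=H$, so $\sigma$ restricts to an automorphism of $H$. Hence $\sigma$ is an automorphism of $G$, and it fixes $S'$, $[s]$ and $c$.

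Consequently, any set definable over $S'[s]c$ which contains $y$ contains $yK_0$. As $K_0$ has finite index in $K$, the element $y$ is generic in $yK$ over $S'[s]c$, and so its type does not fork over $[s]c$.
\end{proof}

A graph is {\em nowhere dense} if for each $r$ there is some $m$ such that it has no subgraph obtained from the complete graph $K_m$ by replacing the edges with paths of length at most $r$. Such graphs are monadically stable \cite{PZ,AA}, and therefore satisfy the following dichotomy of Baldwin and Shelah \cite{BS}; see also \cite[Theorem 1.1]{BL}.

\begin{fact}\label{F:BS}
The theory of a nowhere dense graph is stable. In it, if $v\ind_Nv'$ for real tuples over a model $N$ and $x$ is a single vertex, then $xv\ind_Nv'$ or $v\ind_Nxv'$.
\end{fact}

\begin{lemma}\label{L:Vertex}
If $\Gamma$ is nowhere dense, then in the theory of $G(\Gamma)$ every vertex $x$ of $\Gamma^*$ satisfies $\tau(x/\emptyset)\le1$.
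\end{lemma}
\begin{proof}
Otherwise, Lemma \ref{L:Skew} applied to the global type realized by $x$ gives a formula $\varphi$ and an indiscernible sequence $(b_n)$ of finite tuples such that
\begin{equation}\tag{$*$}
\varphi(x;b_0,b_2)\wedge\neg\varphi(x;b_1,b_2)\wedge\neg\varphi(x;b_0,b_3).
\end{equation}
Prolong the sequence to length $(2^{\aleph_0})^+$ and write $b_n=f_n(s_n)$, where $f_n$ is a $\emptyset$-definable function and $s_n$ is a finite tuple from $Y$ closed under $h$. Using the stability of the graph and Ramsey's theorem, pass to a subsequence of length $\omega$ on which $([s_n])_{n<\omega}$ is indiscernible in the graph and the following are constant: the function $f_n$, the distribution of $s_n$ among the $Y_i$, the action of $h$ on $s_n$, and the equality type of $s_ms_n$ for $m<n$. As the original sequence was indiscernible, $(*)$ holds for the subsequence and some new vertex $x$.

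In the graph, $([s_n])_{n<\omega}$ is a Morley sequence over some model. Applying Fact \ref{F:BS} to $[s_0][s_1]$ and $[s_2][s_3]$, we see that $x[s_0][s_2]$ has the same type in the graph as $x[s_0][s_3]$ or as $x[s_1][s_2]$. Let $y\in Y_0$ represent $x$. By Fact \ref{F:Mekler}(2), the tuple $ys_0s_2$ has the same type in $G$ as $ys_0s_3$ or as $ys_1s_2$. Either case contradicts $(*)$.
\end{proof}

We can now answer \cite[Question 2]{PS}.

\begin{theorem}\label{T:Mekler}
If $\Gamma$ is an infinite nice nowhere dense graph, then the theory of the pure group $G(\Gamma)$ is flat. In particular, there is a flat non-superstable group of class two and exponent $\ell$.
\end{theorem}
\begin{proof}
Let $a$ be a finite tuple and $A$ a set. By Theorem \ref{T:Cb} we must find a finite subset of $A$ over which $\cb(a/A)$ has finite $\tau$. As the theory is countable, we may assume that $A$ is the union of finite sets $A_0\subseteq A_1\subseteq\cdots$.

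After replacing $aA$ by a conjugate, there are finite subsets $S_0\subseteq S_1\subseteq\cdots$ of $Y$, with union $S$, such that
$$
A_n\subseteq\dcl(S_n),\qquad A\ind_{A_n}S_n\qquad\mbox{and}\qquad a\ind_AS.
$$
Indeed, once $A_n$ has been placed we choose $S_n$, and then place $A_{n+1}$ independently from $S_n$ over $A_n$; at the end we place $a$ independently from $S$ over $A$. In particular, $E=\cb(a/A)$ equals $\cb(a/S)$.

Take a finite $s\subseteq Y$ closed under $h$ with $a\in\dcl(s)$, and some $n$ with $s\cap S\subseteq S_n$. Lemma \ref{L:Generic} gives $a\ind_{S_n[s]}S$, and $\tau([s]/S_n)$ is finite by Lemma \ref{L:Vertex}. So $\tau(E/S_n)$ is finite by Theorem \ref{T:Cb}. Since $E\subseteq\acl(A)$, we have $E\ind_{A_n}S_n$, and hence $\tau(E/A_n)$ is finite by Lemma \ref{L:Supp}(4). This proves flatness.

For the second statement, as $G(\Gamma)$ interprets $\Gamma$, it suffices to give a nice nowhere dense graph which is not superstable. Start with the set $\omega^\omega\cup\omega^{<\omega}$, and for each $\eta\in\omega^\omega$ and $n<\omega$ join $\eta$ to $\eta|n$ by a new path of length $n+3$. The resulting graph $\Gamma$ has no triangles or squares and all its degrees are at least two, so it is nice. The original vertices are those of degree greater than two. Hence for each $n$ the sets $\{\eta:\eta|n=\nu\}$, with $\nu\in\omega^n$, are uniformly definable. They form an infinitely branching tree with disjoint siblings, so $\Gamma$ is not superstable.

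Finally, let $\Gamma_r$ be the graph on $\omega^\omega\cup\omega^{<r}$ in which $\eta$ is adjacent to $\eta|n$ for $n<r$. The graph $\Gamma_0$ has no edges, and removing one vertex from $\Gamma_{r+1}$ leaves a disjoint union of copies of $\Gamma_r$. By induction, paths in $\Gamma_r$ have fewer than $2^{r+1}$ vertices. For $m\ge4$, a subdivision of $K_m$ in $\Gamma$ by paths of length at most $r$ gives rise to a path in $\Gamma_r$ with at least $m$ vertices. So $\Gamma$ is nowhere dense.
\end{proof}

Example \ref{E:Module} depends on a descending chain of subgroups, while by Theorem \ref{T:StrongTrivial} some non-trivial forking is unavoidable. We have not been able to decide what happens in between.

\begin{quest}
In a strong stable theory which interprets no infinite group, does every finitary stationary type have a regular decomposition?
\end{quest}

\end{document}
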